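\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\stab}{\mathrm{Stab}^*}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\OHH}{O^{+}_{\mathrm{Hodge}}}

\begin{document}
\title[POSITIVE ENTROPY WITHOUT CROSSING WALLS]{AUTOMORPHISMS OF POSITIVE ENTROPY ON MODULI SPACES OF STABLE OBJECTS WITHOUT CROSSING WALLS}
\author{Claude}
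\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Ouchi's theorem that certain moduli spaces of Bridgeland stable objects on K3 surfaces of Picard number one have automorphisms of positive entropy induced by autoequivalences. Our autoequivalence comes from Pell's equation and maps a given chamber to itself, so no wall is crossed. It also satisfies the equality between categorical and topological entropy conjectured by Ouchi.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\subsection{Motivation and Results}
A projective hyperK\"ahler manifold with an automorphism of positive entropy has Picard number at least two. Oguiso \cite{Ogu1} analysed the case of Picard number exactly two, and Amerik and Verbitsky \cite{AV} found such automorphisms in every deformation class with $b_2\geq5$. Ouchi \cite{Ouc16} gave examples with a modular description. His manifolds are moduli spaces $M_\sigma(v)$ of Bridgeland stable objects on a K3 surface, and his automorphisms are induced by autoequivalences. The purpose of this paper is to give a simpler proof of his theorem.

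Let $S$ be a projective K3 surface of Picard number one, and let $N:=\widetilde{H}^{1,1}(S,\ZZ)$ be the algebraic part of its Mukai lattice. Fix a primitive vector $v\in N$ with $v^2\geq2$ and put $L:=v^\perp\cap N$. The lattices $N$ and $L$ have signatures $(2,1)$ and $(1,1)$. We write $\stab(S)$ for Bridgeland's component of the space of stability conditions.

\begin{dfn}\label{wallvector}
We call $a\in N$ a wall vector if
\[ a^2\geq-2,\qquad 0\leq\langle v,a\rangle\leq v^2/2,\qquad a^2v^2<\langle v,a\rangle^2. \]
\end{dfn}

\begin{thm}[{cf. \cite[Theorem 1.7, Corollary 3.7]{Ouc16}}]\label{main}
Assume the following.
\begin{itemize}
\item[(A)] There is no wall vector. Equivalently, all walls for $v$ are fake (Lemma \ref{fake}).
\item[(B)] The lattice $L$ has no non-zero isotropic vector.
\end{itemize}
Then for every $v$-generic $\sigma\in\stab(S)$ there is $\Phi\in\Aut(D^b(S))$ such that $[E]\mapsto[\Phi(E)]$ defines an automorphism $\phi$ of $M_\sigma(v)$ with
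\[ \frac12\dim M_\sigma(v)\cdot\hcat(\Phi)\geq\htop(\phi)>0. \]
\end{thm}

The hypotheses need a comment. The precise form of Ouchi's theorem, \cite[Corollary 3.7]{Ouc16}, assumes that no non-zero $a\in N$ satisfies $-2\leq a^2<v^2/4$ and $0\leq\langle v,a\rangle\leq v^2/2$. Wall vectors and isotropic vectors of $L$ satisfy these inequalities, so his assumption implies (A) and (B). The version in his introduction, \cite[Theorem 1.7]{Ouc16}, mentions only fake walls. However, (B) is necessary for the conclusion (Remark \ref{necessary}) and does not follow from (A) (Example \ref{counter}). Thus Theorem \ref{main} covers every case in which that version is true.

The construction also gives the equality of \cite[Conjecture 1.8]{Ouc16} for our autoequivalence. Ouchi derived this equality from a conjecture of Kikuta and Takahashi, which he later disproved for K3 surfaces \cite{Ouc20}.

\begin{thm}\label{equality}
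The autoequivalence $\Phi$ constructed in the proof of Theorem \ref{main} satisfies
\[ \frac12\dim M_\sigma(v)\cdot\hcat(\Phi)=\htop(\phi). \]
\end{thm}

\subsection{Relation to earlier work}
The proof in \cite{Ouc16} starts on the moduli space. It computes the nef cone by a theorem of Bayer and Macr\`i \cite{BM13}. It then obtains an automorphism from Oguiso's theorem \cite{Ogu1}, which depends on the global Torelli theorem for hyperK\"ahler manifolds. A power of this automorphism is transferred to the Mukai lattice and lifted to an autoequivalence. The lift may move $\sigma$ to another chamber, and it is corrected wall by wall, using the wall-crossing equivalences of \cite{BM13}. The same equivalences are used in recent work of Yoshioka \cite{Yos26}, who shows that birational maps between moduli spaces of sheaves on K3 surfaces of Picard number one come from possibly contravariant Fourier--Mukai transforms.

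We use neither the nef cone, nor Oguiso's theorem on Picard number two, nor the wall-crossing equivalences. They are replaced by Pell's equation and by two observations on central charges of the form $\langle v+iy,-\rangle$ with $y\in L_\RR$. First, every chamber contains a stability condition with such a central charge. Second, under (A) these stability conditions lie on no wall, not even a fake one. Both are proved by linear algebra. The results we still quote are those of Section 2, which also underlie \cite{Ouc16}. The classification of walls appears only in Lemma \ref{fake}, where it translates the word ``fake'' into Definition \ref{wallvector}. It is not needed under the hypothesis of \cite[Corollary 3.7]{Ouc16}.

Several ingredients have precedents. The position of a stability condition relative to the walls is governed by $\mathrm{Im}(Z/Z(v))$. This principle is used throughout \cite{BM12}, \cite{BM13} and \cite{Yos12}, and central charges with real part proportional to $v$ are used in \cite{BM13} to realize prescribed divisor classes. The construction of isometries from Pell's equation is classical. Yanagida and Yoshioka \cite{YY} applied it to Fourier--Mukai transforms of abelian surfaces.

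\subsection{Plan of the paper}
Section 2 states the results that we quote. In Section 3, we prove Theorem \ref{main}, and then discuss its hypotheses and give examples. In Section 4, which is not needed for Theorem \ref{main}, we prove Theorem \ref{equality}.

\subsection{Notation}
The ground field is $\CC$. The symbols $S,N,v,L$ keep the meaning given above. The Mukai pairing on $H^*(S,\ZZ)$ is $\langle(r,c,m),(r',c',m')\rangle=cc'-rm'-r'm$, and orthogonal complements are taken in the full Mukai lattice. The Mukai vector $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}(S)}$ satisfies $\langle v(E),v(F)\rangle=-\chi(E,F)$. We put $\hom^*(E,F):=\sum_i\dim\mathrm{Ext}^i(E,F)$. The action of an autoequivalence $\Phi$ on $H^*(S,\ZZ)$ is denoted by $\Phi^H$, and $\rho$ denotes the spectral radius.

\section{PRELIMINARY}
\subsection{Stability conditions and autoequivalences}
In this subsection, we state Bridgeland's description of $\stab(S)$. Let $\PP(S)$ be the set of $x+iy\in N_\CC$ such that $x,y\in N_\RR$ span a positive definite plane. It has two connected components, exchanged by complex conjugation. Let $\PP^+(S)$ be the one containing $e^{i\omega}$ for ample $\omega$. Let $\PP_0^+(S)\subset\PP^+(S)$ be the set of vectors orthogonal to no $(-2)$-class of $N$. For a stability condition $\sigma$ with central charge $Z$, define $\pi(\sigma)\in N_\CC$ by $Z=\langle\pi(\sigma),-\rangle$. Then $\pi(\Phi\sigma)=\Phi^H\pi(\sigma)$.

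\begin{thm}[{\cite[Theorem 1.1 and Section 13]{Bri08}}]\label{covering}
The map $\pi:\stab(S)\to\PP_0^+(S)$ is a covering. The autoequivalences which preserve $\stab(S)$ and act trivially on $H^*(S,\ZZ)$ act transitively on each fibre.
\end{thm}

Let $\OHH$ be the group of Hodge isometries of $H^*(S,\ZZ)$ which preserve the orientation of positive definite $4$-spaces. We need the following form of the derived Torelli theorem.

\begin{thm}[\cite{Orl97}, \cite{Har}; see also \cite{Huy14}]\label{torelli}
Every element of $\OHH$ is induced by an autoequivalence preserving $\stab(S)$.
\end{thm}

A semistable object has a finite filtration with stable factors of the same phase, and a stable object $E$ satisfies $v(E)^2\geq-2$. A stability condition is $v$-generic if all semistable objects with Mukai vector $v$ are stable. The $v$-generic stability conditions form an open subset of $\stab(S)$, whose connected components are called chambers. The set of stable objects with Mukai vector $v$ is constant on each chamber. See \cite[Section 9]{Bri08} and \cite[Section 2]{BM12}.

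\subsection{Moduli spaces of stable objects}
In this subsection, $\sigma\in\stab(S)$ is $v$-generic. The moduli space $M=M_\sigma(v)$ parametrizes the $\sigma$-stable objects with Mukai vector $v$ and a fixed phase. The possible phases differ by even integers. A quasi-family over a smooth projective variety $B$ is an object $\F\in D^b(B\times S)$ whose fibres have the form $E_b^{\oplus r}$, with $[E_b]\in M$ and $r>0$ fixed. Let
\[ \mu(\F)\in H^2(B,\QQ)\otimes H^*(S,\QQ) \]
be the K\"unneth component of $\frac1r\mathrm{ch}(\F)\sqrt{\mathrm{td}(S)}$ in this space.

\begin{thm}[{\cite[Theorem 1.3, Sections 4 and 6]{BM12}}]\label{moduli}
The space $M$ is a projective hyperK\"ahler manifold of dimension $v^2+2$. It carries a quasi-family $\E$ with the following properties.
\begin{enumerate}
\item For any quasi-family $\F$ over $B$, the map $f:B\to M$, $b\mapsto[E_b]$ is a morphism. The objects $\F$ and $(f\times\mathrm{id})^*\E$ become isomorphic after each is tensored with a suitable non-zero vector bundle from $B$.
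\item The map $\theta:v^\perp\to H^2(M,\ZZ)$, $w\mapsto\langle\mu(\E),w\rangle$ is a Hodge isometry.
\end{enumerate}
\end{thm}

\subsection{Topological and categorical entropy}
In this subsection, we state the formulas by which we compute the two entropies.

\begin{thm}[\cite{Ogu0}]\label{top}
An automorphism $f$ of a hyperK\"ahler manifold $M$ satisfies
\[ \htop(f)=\frac12\dim M\cdot\log\rho(f^*|_{H^2(M,\ZZ)}). \]
\end{thm}

Fix a very ample divisor $H$ on $S$. Then $G:=\OO_S\oplus\OO_S(H)\oplus\OO_S(2H)$ is a split generator of $D^b(S)$ by \cite{Orl09}.

\begin{thm}[{\cite[Section 2]{DHKK}}]\label{cat}
An autoequivalence $\Phi$ of $D^b(S)$ satisfies
\[ \hcat(\Phi)=\lim_{k\to\infty}\frac1k\log\hom^*(G,\Phi^kG). \]
\end{thm}

The Mukai vectors $u_0,u_1,u_2$ of the summands of $G$ form a basis of $N_\QQ$. We have $\hom^*(G,\Phi^kG)\geq\sum_{i,j}|\langle u_i,(\Phi^H)^ku_j\rangle|$, and the right hand side is a norm of $(\Phi^H|_N)^k$. This gives the well known bound
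\begin{equation}\label{lower}
\hcat(\Phi)\geq\log\rho(\Phi^H|_N).
\end{equation}

\section{MAIN THEOREM}
\subsection{Paths inside a chamber}
In this subsection, we prove the two observations from the introduction. Put
\[ L^+:=\{y\in L_\RR\mid v+iy\in\PP^+(S)\}. \]
For $y\in L_\RR$, we have $v+iy\in\PP(S)$ exactly when $y^2>0$, and then $v+iy$ and $v-iy$ lie in different components. So $L^+$ is one of the two open convex cones which make up $\{y\in L_\RR\mid y^2>0\}$.

\begin{lem}\label{reach}
Every chamber $\C$ contains a stability condition lying over $v+iL^+$.
\end{lem}
\begin{proof}
Take $\sigma\in\C$. The action of $\CC$ on $\stab(S)$ rescales central charges and preserves chambers, so we may assume $Z(v)=1$. Then $\pi(\sigma)=x+iy$ with $\langle x,v\rangle=1$ and $y\in L_\RR$. Since $v$ is primitive, each $a\in N\setminus\ZZ v$ is orthogonal to only a line in $L_\RR$. As $\C$ is open, we may move $y$ in $L_\RR$ off these countably many lines. Then
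\begin{equation}\label{generic}
\{a\in N\mid\langle y,a\rangle=0\}=\ZZ v.
\end{equation}
Put $x_t:=(1-t)x+tv$ for $0\leq t\leq1$. We have $y^2>0$ and
\[ x_t^2y^2-\langle x_t,y\rangle^2=(1-t)^2\bigl(x^2y^2-\langle x,y\rangle^2\bigr)+\bigl(2t(1-t)+t^2v^2\bigr)y^2>0. \]
So the path $x_t+iy$ stays in $\PP^+(S)$, and by (\ref{generic}) it stays in $\PP_0^+(S)$. Lift it to a path $\sigma_t$ with $\sigma_0=\sigma$.

Let $E$ be $\sigma_t$-semistable with $v(E)=v$. Its central charge $1-t+tv^2$ is a positive real number, and hence so are those of its stable factors. By (\ref{generic}), their Mukai vectors are positive integer multiples of $v$. They add up to $v$, so $E$ is stable. Thus the whole path lies in $\C$, and $\pi(\sigma_1)=v+iy$.
\end{proof}

\begin{lem}\label{nowall}
Assume that there is no wall vector. Then $v+iL^+\subset\PP_0^+(S)$, and every stability condition in $\stab(S)$ lying over $v+iL^+$ is $v$-generic.
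\end{lem}
\begin{proof}
Let $y\in L^+$. A $(-2)$-class orthogonal to $v+iy$ would be orthogonal to $v$, and hence a wall vector. This proves the first claim.

Suppose that an object with Mukai vector $v$ is strictly semistable for a stability condition over $v+iy$. It has at least two stable factors, and their central charges are positive real numbers with sum $v^2$. So the Mukai vector $a$ of one of them satisfies
\[ a^2\geq-2,\qquad\langle y,a\rangle=0,\qquad\langle v,a\rangle=tv^2\ \text{ with }\ 0<t\leq1/2. \]
The vector $a-tv$ is non-zero because $v$ is primitive. It is orthogonal to the positive definite plane spanned by $v$ and $y$, so
\[ 0>(a-tv)^2=a^2-\langle v,a\rangle^2/v^2. \]
Hence $a$ is a wall vector, which is a contradiction.
\end{proof}

\begin{cor}\label{section}
Assume that there is no wall vector. For every chamber $\C$, there is a continuous map $s:L^+\to\C$ with $\pi(s(y))=v+iy$.
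\end{cor}
\begin{proof}
Since $L^+$ is convex, the map $L^+\to\PP_0^+(S)$, $y\mapsto v+iy$ has a lift $s$ passing through the point of $\C$ given by Lemma \ref{reach}. The image of $s$ is connected, and it consists of $v$-generic stability conditions by Lemma \ref{nowall}.
\end{proof}

\subsection{Construction of the automorphism}
In this subsection, we write down an isometry of the Mukai lattice and prove Theorem \ref{main}.

\begin{lem}\label{pell}
Assume \textup{(B)}. There is $g\in\OHH$ which is the identity on $L^\perp$, preserves $L^+$, and has eigenvalues $e^{\pm T}$ on $L_\RR$ for some $T>0$.
\end{lem}
\begin{proof}
Let $l_1,l_2$ be a basis of $L$. The integer $D:=\langle l_1,l_2\rangle^2-l_1^2l_2^2$ is positive, and by (B) it is not a square. So there are integers $p,q>0$ with $p^2-Dq^2=1$. Define an endomorphism of $H^*(S,\ZZ)$ by
\[ J(w):=\langle w,l_1\rangle l_2-\langle w,l_2\rangle l_1. \]
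It is skew-adjoint and vanishes on $L^\perp$. On $L$ it has trace $0$ and determinant $-D$, so $J^2=D$ there. Therefore
\[ g_t:=\exp\Bigl(\frac{tJ}{\sqrt D}\Bigr)=1+\frac{\sinh t}{\sqrt D}J+\frac{\cosh t-1}{D}J^2 \]
is a one-parameter group of isometries of $H^*(S,\RR)$. It acts trivially on $L^\perp$ and with eigenvalues $e^{\pm t}$ on $L_\RR$. By continuity in $t$, it preserves $L^+$ and the orientation of positive definite $4$-spaces. For $T:=2\log(p+q\sqrt D)$, the maps
\[ g_{\pm T}=1\pm2pqJ+2q^2J^2 \]
are integral. Since $H^{2,0}(S)\subset L^\perp\otimes\CC$, they are Hodge isometries. We take $g:=g_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\C$ be the chamber containing $\sigma$. Take $s$ as in Corollary \ref{section}, $g$ as in Lemma \ref{pell}, and any $y\in L^+$. By Theorem \ref{torelli}, there is an autoequivalence $\Phi_0$ preserving $\stab(S)$ with $\Phi_0^H=g$. Since $gv=v$, both $\Phi_0s(y)$ and $s(gy)$ lie over $v+igy$. By Theorem \ref{covering}, there is $\Psi$ with $\Psi^H=1$ such that $\Phi:=\Psi\Phi_0$ satisfies
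\begin{equation}\label{translate}
\Phi s(y)=s(gy).
\end{equation}
The stability conditions $\sigma$, $s(y)$ and $s(gy)$ lie in $\C$, so they have the same stable objects with Mukai vector $v$. The phase of each such object is constant along $s(L^+)$, because it is an even integer and varies continuously. Hence $\Phi$ permutes the objects parametrized by $M:=M_\sigma(v)$.

Since $\Phi$ is a Fourier--Mukai functor \cite{Orl97}, we can form $\F:=(\mathrm{id}\boxtimes\Phi)(\E)$. This is a quasi-family over $M$ with fibre $\Phi(E)^{\oplus r}$ at $[E]$. So $\phi:[E]\mapsto[\Phi(E)]$ is a morphism by Theorem \ref{moduli} (1), and $\Phi^{-1}$ gives its inverse in the same way.

By Grothendieck--Riemann--Roch, $\mu(\F)=(1\otimes g)\mu(\E)$. Tensoring a quasi-family with a vector bundle $V$ from $M$ changes $\mu$ by $(c_1(V)/\mathrm{rk}V)\otimes v$, which pairs to zero with $v^\perp$. Hence Theorem \ref{moduli} (1) gives
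\[ \phi^*\theta(w)=\langle\mu(\F),w\rangle=\theta(g^{-1}w)\qquad(w\in v^\perp). \]
So $\phi^*$ has spectral radius $e^T$ on $H^2(M,\ZZ)$, and Theorem \ref{top} gives
\begin{equation}\label{value}
\htop(\phi)=\frac12\dim M\cdot T>0.
\end{equation}
Finally, $\hcat(\Phi)\geq T$ by (\ref{lower}).
\end{proof}

\begin{rem}
The autoequivalence $\Phi_0$ does not depend on $\sigma$, and \textup{(\ref{lower})} also gives $\hcat(\Phi_0)\geq T$. This is the form of the inequality in \cite[Corollary 3.7]{Ouc16}.
\end{rem}

\subsection{The hypotheses}
In this subsection, we check that the two forms of (A) agree and that (B) is necessary. Let $\mathcal H\subset N$ be a primitive sublattice of signature $(1,1)$ containing $v$. A potential wall for $\mathcal H$ is a connected component of the locus in $\stab(S)$ where $Z(\mathcal H)$ lies in a real line. By \cite[Proposition 5.1, Theorem 5.7]{BM13}, every wall lies in a potential wall for some $\mathcal H$. Moreover, a potential wall is a wall which is not fake exactly when $\mathcal H$ contains one of the following:
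\begin{itemize}
\item[(i)] a class $a$ with $a^2=-2$ and $0\leq\langle v,a\rangle\leq v^2/2$;
\item[(ii)] a class $a$ with $a^2=0$ and $\langle v,a\rangle\in\{1,2\}$;
\item[(iii)] classes $a,b$ with $a+b=v$, $a^2,b^2\geq0$ and $\langle v,a\rangle,\langle v,b\rangle>0$.
\end{itemize}

\begin{lem}\label{fake}
All walls for $v$ are fake if and only if there is no wall vector.
\end{lem}
\begin{proof}
Let $a$ be a wall vector. The saturation $\mathcal H$ of $\ZZ v+\ZZ a$ has signature $(1,1)$. An irrational negative line in $\mathcal H_\RR$ is the kernel of the central charge given by some point of $\PP_0^+(S)$, so $\mathcal H$ has a potential wall. If $a^2=-2$, then (i) holds. Otherwise $a^2\geq0$, so $\langle v,a\rangle>0$ and $(v-a)^2\geq a^2\geq0$, and (iii) holds.

Conversely, let $\mathcal H$ satisfy one of (i)--(iii). Every $a\in\mathcal H\setminus\ZZ v$ satisfies $a^2v^2<\langle v,a\rangle^2$. So in each case one of $a$ and $v-a$ is a wall vector. In case (ii) it is $a$, unless $\langle v,a\rangle=v^2=2$.
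\end{proof}

\begin{rem}\label{necessary}
If \textup{(B)} fails, then every automorphism $f$ of $M_\sigma(v)$ has entropy zero. Indeed, $\mathrm{NS}(M_\sigma(v))\simeq L$ then has exactly four primitive isotropic vectors, and they span it over $\QQ$. A power of $f$ fixes them, and therefore fixes an ample class. Since $M_\sigma(v)$ has no non-zero vector fields, $f$ has finite order.
\end{rem}

\subsection{Examples}
In this subsection, we write $\mathrm{NS}(S)=\ZZ h$. We first compute the entropy in Ouchi's six dimensional example.

\begin{ex}
Let $h^2=132$ and $v=(4,h,16)$. By \cite[Example 3.8]{Ouc16}, conditions \textup{(A)} and \textup{(B)} hold and $D=33$. Taking $(p,q)=(23,4)$ in \textup{(\ref{value})}, we get $\htop(\phi)=6\log(23+4\sqrt{33})$.
\end{ex}

\begin{ex}\label{counter}
Let $h^2=50$ and $v=(4,h,6)$, so that $v^2=2$. Then \textup{(A)} holds and \textup{(B)} fails.
\end{ex}
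\begin{proof}
The number $\langle v,(r,ch,m)\rangle=50c-6r-4m$ is even, so a wall vector must be a $(-2)$-class in $L$. The vectors $l_1=(1,h,11)$ and $l_2=(2,0,-3)$ form a basis of $L$, and
\[ (xl_1+yl_2)^2=28x^2-38xy+12y^2=2(2x-y)(7x-6y). \]
The factors $2x-y$ and $7x-6y$ are congruent modulo $5$, so they cannot be $1$ and $-1$. Hence (A) holds. The vector $l_1+2l_2$ is isotropic.
\end{proof}

\section{EQUALITY OF ENTROPIES}
In this section, we bound $\hcat(\Phi)$ from above by means of mass growth \cite{DHKK}, \cite{Ike}. The mass $m_\tau(E)$ of an object $E$ is the sum of $|Z(A)|$ over the stable factors $A$ of its Harder--Narasimhan factors with respect to $\tau\in\stab(S)$. We use the following facts.
\begin{itemize}
\item[(a)] The mass $m_\tau(E)$ is continuous in $\tau$. For $\tau,\tau'\in\stab(S)$, there is $c>0$ with $m_{\tau'}(E)\leq c\,m_\tau(E)$ for all $E$ \cite[Section 8]{Bri07}.
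\item[(b)] An exact triangle $E'\to E\to E''$ gives $m_\tau(E)\leq m_\tau(E')+m_\tau(E'')$ \cite[Section 3]{Ike}.
\item[(c)] Stability of a given object is an open condition on $\tau$ \cite[Section 7]{BS}.
\item[(d)] Every autoequivalence preserves $\stab(S)$, as $S$ has Picard number one \cite{BB}.
\end{itemize}
The last step of the proof below is a mass--Hom bound in the sense of Halpern-Leistner and Robotis \cite{HR}. Yoshida \cite{Yda} uses such bounds to identify categorical entropy with mass growth.

\begin{proof}[Proof of Theorem \ref{equality}]
We keep the notation of Subsection 3.2. It remains to show $\hcat(\Phi)\leq T$. By uniqueness of lifts, (\ref{translate}) holds for every $y\in L^+$. Choose $y$ with $y^2=1/3$. Put $y_t:=g_{-t}y$ and $\tau_t:=s(y_t)$, and let $Z_t=\langle v+iy_t,-\rangle$ be the central charge of $\tau_t$. Then $\Phi^{-k}\tau_0=\tau_{kT}$.

Let $a\in N$ satisfy $a^2\geq-2$. Since no $(-2)$-class is orthogonal to $v$, we have $-a^2\leq2\langle v,a\rangle^2$. The vectors $v$, $y_t$ and $\dot y_t=-Jy_t/\sqrt D$ form an orthogonal basis of $N_\RR$, with squares $v^2$, $1/3$ and $-1/3$. Expanding $a^2$ in this basis, we obtain
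\begin{equation}\label{speed}
|\dot Z_t(a)|^2=\langle\dot y_t,a\rangle^2=\langle y_t,a\rangle^2+\frac13\Bigl(\frac{\langle v,a\rangle^2}{v^2}-a^2\Bigr)\leq|Z_t(a)|^2.
\end{equation}
Put $m(t):=m_{\tau_t}(G)$. Fix $t$, and let $A_j$ be the $\tau_t$-stable factors of $G$. By (b), (c) and (\ref{speed}), for small $\epsilon>0$ we have
\[ m(t+\epsilon)\leq\sum_j|Z_{t+\epsilon}(A_j)|\leq(1+\epsilon)m(t)+o(\epsilon). \]
So the continuous function $e^{-t}m(t)$ has non-positive upper right derivative everywhere, and is therefore non-increasing. Thus
\begin{equation}\label{growth}
m_{\tau_0}(\Phi^kG)=m(kT)\leq e^{kT}m(0).
\end{equation}

Let $A$ be a line bundle on $S$, and let $\ST_A$ be its spherical twist. Applying (b) to the triangle $\ST_A(E)[-1]\to\mathbf{R}\mathrm{Hom}(A,E)\otimes A\to E$, we get
\[ \hom^*(A,E)\,m_{\tau_0}(A)\leq m_{\tau_0}(E)+m_{\ST_A^{-1}\tau_0}(E). \]
By (a) and (d), the right hand side is at most $c\,m_{\tau_0}(E)$, with $c$ independent of $E$. We apply this to the three summands $A$ of $G$ and to $E=\Phi^kG$. By (\ref{growth}), we obtain $\hom^*(G,\Phi^kG)=O(e^{kT})$. Theorem \ref{cat} now gives $\hcat(\Phi)\leq T$.
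\end{proof}

\end{document}
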